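\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\mo{\mathcal{O}}
\newcommand\ma{\mathcal{A}}
\newcommand\mh{\mathcal{H}}
\newcommand\mt{\mathcal{T}}
\newcommand\mv{\mathcal{V}}
\newcommand\mw{\mathcal{W}}
\newcommand\mi{\mathcal{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

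\begin{document}
\title[Saturation on del Pezzo surfaces]{Saturation for tensor products of sheaves on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a del Pezzo surface, the number of sections of the tensor product of a general stable bundle and a general semistable sheaf is shown to be a maximum of Euler characteristics, and to be homogeneous in each of the two Chern characters. On $\PP^2$ the cohomology of such products was computed by Coskun, Huizenga and Kopper when one character is sufficiently divisible. We remove this hypothesis, from their result and from the interpolation theorems of Huizenga.
\end{abstract}
\maketitle

\section*{Introduction}

Coskun, Huizenga and Kopper \cite{CHK} studied the following problem. Given Chern characters $v$ and $w$ of stable vector bundles on $\PP^2$, find the numbers
$$h^i(v,w)=\dim H^i(\PP^2,V\otimes W),$$
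where $V$ and $W$ are general semistable sheaves with these characters.

When $W$ is a line bundle the answer is due to G\"ottsche and Hirschowitz \cite{GH}. When $W$ is allowed to be the ideal sheaf $\mi_Z$ of a set of points, this is the interpolation problem for vector bundles. Products without cohomology give theta divisors on moduli spaces of sheaves, and these determine the effective cones \cite{H2}, \cite{CHW}. A typical result is the following.

\begin{theorem}[Huizenga \cite{H2}]\label{huiz}
Let $n\geq 2$, and let $\mu_n$ be the least nonnegative slope of a stable bundle on $\PP^2$ with $\chi=n\cdot\rk$. Let $V$ be a general semistable bundle of slope $\mu_n$ with $\chi(V)=n\rk V$. If $\rk V$ is sufficiently large and divisible, then $H^0(V\otimes\mi_Z)=0$ for a general set $Z$ of $n$ points.
\end{theorem}

The main theorem of \cite{CHK} has a hypothesis of the same kind. It determines the numbers $h^i(v,w)$ explicitly, in terms of exceptional bundles, provided that $w$ is sufficiently divisible (depending on $v$). The case of arbitrary $w$ was left open. Direct sums give
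$$h^i(mv,nw)\leq mn\,h^i(v,w),$$
and what is missing is the opposite inequality. This is a saturation problem, in the sense of Knutson and Tao \cite{KT}. We solve it on every del Pezzo surface and for every polarization.

Let $S$ be a smooth complex del Pezzo surface, with canonical bundle $\omega=\mo(K)$, and let $H$ be an ample divisor. Slopes are $\mu=c_1\cdot H/\rk$, and (semi)stability is that of Gieseker. The stack of semistable sheaves of dimension one or two is smooth (Lemma \ref{ext2}). So if $\mw$ is an irreducible component of this stack, the sheaves $W^{\oplus n}$ with $W\in\mw$ lie on a unique component $n\mw$. Write $h^i(\mv,\mw)$ for the value of $h^i(V\otimes W)$ at a general point of $\mv\times\mw$.

\begin{definition}\label{admissible}
Let $V$ be a slope semistable vector bundle, and put $s=-\mu(V)+K\cdot H/2$. A map of coherent sheaves $I\to W$ is \emph{admissible} (for $V$) if the nonzero torsion free quotients of $I$ have slope $>s$, and the kernel is torsion free with all nonzero subsheaves of slope $\leq s$.
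\end{definition}

For an admissible map, $H^2(V\otimes I)=0$ and $V\otimes\ker(I\to W)$ has no sections, by a comparison of slopes. Hence
\begin{equation}\label{easy}
\chi(V\otimes I)\leq h^0(V\otimes I)\leq h^0(V\otimes W).
\end{equation}
Our main result says that these inequalities account for all sections.

\begin{theorem}\label{main}
Let $\mv$ and $\mw$ be components as above, and assume that the general member of $\mv$ is a stable vector bundle.
\begin{enumerate}
\item For very general $(V,W)\in\mv\times\mw$,
$$h^0(V\otimes W)=\max\{\chi(V\otimes I)\mid I\to W\text{ admissible}\}.$$
\item For all $m,n\geq 1$ we have $h^0(m\mv,n\mw)=mn\,h^0(\mv,\mw)$.
\item If the general member of $\mw$ is locally free, then (2) holds for $h^1$ and $h^2$ as well.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{plane}
Let $v$ and $w$ be Chern characters of stable vector bundles on $\PP^2$. Then $h^i(v,nw)=n\,h^i(v,w)$ for all $i$ and all $n\geq1$. So the computation in \cite{CHK} gives $h^i(v,w)$ with no divisibility hypothesis. Also, Theorem \ref{huiz} holds with no hypothesis on $\rk V$.
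\end{corollary}

\begin{corollary}\label{interp}
Let $V$ be a very general member of a component $\mv$ as in Theorem \ref{main}, and let $Z\subset S$ be a general set of $n\geq 1$ points. Then
$$h^0(V\otimes\mi_Z)=\max\{h^0(V')-n\rk V'\mid V'\subset V\text{ a subsheaf}\}.$$
\end{corollary}

\begin{remark}
On surfaces other than $\PP^2$ we do not give a closed numerical formula for the maximum in Theorem \ref{main}(1).
\end{remark}

Here is the idea of the proof. A section of $V\otimes W$ is a map $\phi:V^\vee\to W$, and we want $\phi^{\oplus N}$ to survive all deformations of $V^{\oplus N}$ and $W^{\oplus N}$. The obstruction space for this is nonzero whenever $H^1(V\otimes W)\neq0$. We look instead at the cone $X$ of $\phi$. If $H^0(V\otimes W\otimes\omega)=0$, then $X$ is generic as a complex. A filtration of $X$ of Harder--Narasimhan type is then unobstructed, and follows $X$ in every direction. Both properties amount to the vanishing of Ext groups, so they pass to $X^{\oplus N}$. Thus $X^{\oplus N}$ has a smooth deformation space, even though its $\Ext^2$ may be nonzero, and this is enough. The general case is reduced to this one by dividing $W$ by a suitable subobject.

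Section \ref{general} collects the deformation theory we need and fixes a notion of genericity that makes sense for complexes. In Section \ref{sums} we carry out the argument with the cone. In Section \ref{sat} the results above are deduced from a structure theorem for generic pairs (Theorem \ref{structure}). Section \ref{examples} has examples, and the structure theorem is proved in Section \ref{last}.

The central device is taken from Belkale's work on eigenvalue problems \cite{B1}. He observes that a transverse subbundle of a bundle with flags stays transverse when the quotient is replaced by $N$ copies of itself, and he applies this to the Harder--Narasimhan subbundle. In homological dimension one, statements like Theorem \ref{main} are known. See Schofield \cite{Sch}, Crawley-Boevey \cite{CB} and Derksen--Weyman \cite{DW} for quivers, \cite{B2} for parabolic bundles on $\PP^1$, and the theorem of Hirschowitz (see \cite{RT}) for curves. Our use of the cone is modelled on Schofield's use of the kernel and cokernel of a general map. The groups $\Ext_\pm$ come from Dr\'ezet and Le Potier \cite{DLP}. Lemma \ref{wong} adapts the Wong sequence argument from the theory of noncommutative rank \cite{IQS}.

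\section{Some generalities}\label{general}

\subsection{Conventions}
We work in the bounded derived category of coherent sheaves on $S$. Tensor products, duals $X^\vee$ and restrictions are derived, and $X^N$ means $X^{\oplus N}$. Serre duality reads $\Ext^i(A,B)^*=\Ext^{2-i}(B,A\otimes\omega)$. We fix a smooth curve $D\in|-K|$. It is connected, of genus one.

A \emph{two-term complex} is an object isomorphic to a complex of vector bundles in degrees $-1$ and $0$. The group $\Ext^i(\mo_x,X)$ is the cohomology in degree $i-2$ of the fiber of $X$ at $x$. So $X$ is two-term if and only if it has no cohomology sheaves in positive degrees and
\begin{equation}\label{twoterm}
\Ext^i(\mo_x,X)=0\qquad\text{for all } i\leq 0\text{ and } x\in S.
\end{equation}
In particular sheaves without zero-dimensional subsheaves are two-term, and so are extensions of two-term complexes.

For a sheaf $A$ of dimension one put $\nu(A)=\chi(A)/(c_1(A)\cdot H)$.

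\begin{lemma}\label{ext2}
Let $A$ and $B$ be semistable sheaves. Then $\Ext^2(B,A)=0$ in each of the following cases.
\begin{enumerate}
\item Both are torsion free and $\mu(A)\geq\mu(B)$.
\item $A$ has dimension one and $B$ is torsion free.
\item Both have dimension one and $\nu(A)\geq\nu(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We need $\Hom(A,B\otimes\omega)=0$. In case (1) this holds because $K\cdot H<0$, and case (2) is clear. In case (3) let $Q$ be the image of a nonzero map. Since $-K$ is ample and $Q\otimes\omega^{-1}\subset B$, we get $\nu(A)\leq\nu(Q)<\nu(Q\otimes\omega^{-1})\leq\nu(B)$, a contradiction.
\end{proof}

\subsection{Filtered complexes and their deformations}\label{filtered}
A filtration of $X$ is a sequence $0=X_0\to X_1\to\dots\to X_l=X$, and its factors $Y_1,\dots,Y_l$ are the cones of these maps. We represent it by a bounded complex of vector bundles, filtered by subcomplexes of subbundles. Let $L$ be the Dolbeault complex of $\mathcal{E}nd^\bullet(X)$, let $L_-\subset L$ be the part preserving the filtration, and let $L_+=L/L_-$. Put $\Ext^i_\pm(X,X)=H^i(L_\pm)$. There is an exact sequence
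\begin{multline}\label{pm}
\Ext^0_+(X,X)\to\Ext^1_-(X,X)\to\Ext^1(X,X)\\
\to\Ext^1_+(X,X)\to\Ext^2_-(X,X)\to\Ext^2(X,X).
\end{multline}
The complex $L_-$ is an iterated extension of the $\RHom(Y_j,Y_i)$ with $i\leq j$. For the filtration given by a triangle $A\to X\to B$ we have $\Ext^i_+(X,X)=\Ext^i(A,B)$, and an exact sequence
\begin{equation}\label{twostep}
\Ext^1(B,A)\to\Ext^1_-(X,X)\to\Ext^1(A,A)\oplus\Ext^1(B,B)\to\Ext^2(B,A).
\end{equation}
If $X$ is replaced by $X^N$ with the direct sum filtration, all these groups and maps are tensored with the space of $N\times N$ matrices.

\begin{definition}
A filtration is \emph{good} if $\Ext^2_-(X,X)=0$.
\end{definition}

Shifts and duals of good filtrations are good. Suppose that $A\to X\to B$ is a triangle, that $A$ and $B$ have good filtrations, and that $\Ext^2(B,A)=0$. Then the concatenated filtration of $X$ is good, because its $L_-$ is an extension of $L_-(A)\oplus L_-(B)$ by $\RHom(B,A)$.

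The differential graded Lie algebras $L$ and $L_-$ control the deformations, over local Artin $\CC$-algebras, of $X$ and of $X$ with its filtration. Call the deformation functors $\Def(X)$ and $\Def_-(X)$. We use the following standard facts about such functors (see \cite{FIM}, \cite{Man}).
\begin{enumerate}
\item[(D1)] If $H^2=0$, the functor is smooth.
\item[(D2)] Let a map of differential graded Lie algebras be surjective on $H^1$. If it is injective on $H^2$, or if its source has a smooth deformation functor, then the induced map of functors is smooth.
\item[(D3)] A smooth map of functors is surjective. Its source is smooth if and only if its target is.
\end{enumerate}

The next lemma takes us from infinitesimal deformations to actual ones.

\begin{lemma}\label{constant}
Let $P$ be a perfect complex on a variety $T$, and let $t\in T$ be a point with $H^i(P_t)=0$ for $i<0$. Suppose that every element of $H^0(P_t)$ lifts to every infinitesimal neighborhood of $t$. Then $\dim H^0(P_u)$ is constant for $u$ near $t$.
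\end{lemma}
\begin{proof}
Near $t$, represent $P$ by a complex $P^0\to P^1\to\cdots$ of free modules whose differentials vanish at $t$. By the hypothesis and Nakayama's lemma, the first differential vanishes modulo every power of the maximal ideal. So it vanishes near $t$.
\end{proof}

\subsection{Generic objects}\label{generic}
Fix a countable algebraically closed subfield $k\subset\CC$ over which $S$ and $D$ are defined. A derivation $\partial\in\Der_k(\CC)$ gives a map of $k$-algebras
$$\CC\to\CC[\epsilon]/(\epsilon^2),\qquad a\mapsto a+\epsilon\,\partial a.$$
Base change along it turns any complex $X$ on $S$ into a first order deformation of $X$. We obtain a linear map
$$\kappa_X:\Der_k(\CC)\to\Ext^1(X,X).$$
Concretely, $X$ is the fiber of a family over a $k$-variety $T$ at a complex point $t$ lying over the generic point of $T$. The tangent space at $t$ is $\Der_k(k(T),\CC)$, and $\kappa_X$ is restriction to $k(T)$ followed by the Kodaira--Spencer map.

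Base change applies equally to filtered complexes. Therefore, \emph{for every filtration of $X$, the map $\kappa_X$ lifts to a linear map to $\Ext^1_-(X,X)$}, and the lift induces the maps $\kappa$ of the factors. The same holds on $D$.

\begin{definition}
An object $X$ is \emph{generic} if $\kappa_X$ is surjective. A pair $(X,Y)$ is generic if $(\kappa_X,\kappa_Y)$ maps onto $\Ext^1(X,X)\oplus\Ext^1(Y,Y)$.
\end{definition}

A generic pair stays generic if one member is shifted, dualized, or tensored with a power of $\omega$.

A very general point of $\mv\times\mw$ is a generic pair. Indeed, take smooth charts of these smooth stacks, and choose $k$ so that the charts are defined over it. The Kodaira--Spencer maps of the charts are surjective, and in characteristic zero every derivation from a subfield of $\CC$ to $\CC$ extends to $\CC$.

\subsection{The tilted category}\label{tilt}
Let $V$ be a slope semistable bundle, let $E=V^\vee$, and let $s=\mu(E)+K\cdot H/2$ as in Definition \ref{admissible}. Let $\ma$ consist of the complexes $A$ with cohomology in degrees $-1$ and $0$ such that the nonzero torsion free quotients of $\mh^0(A)$ have slope $>s$, and $\mh^{-1}(A)$ is torsion free with all nonzero subsheaves of slope $\leq s$. This is the heart of a bounded t-structure $(\ma^{\leq0},\ma^{\geq0})$. Since $s$ is rational, the abelian category $\ma$ is noetherian \cite[Section 6]{MS}. We write $\mh^i_\ma$ for cohomology in this t-structure.

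The category $\ma^{\leq0}$ consists of the complexes in degrees $\leq0$ whose $\mh^0$ satisfies the condition above. So it is preserved by $\otimes\,\omega^{-1}$. By adjunction $\ma^{\geq0}$ is preserved by $\otimes\,\omega$. We have $E\in\ma$ and $E\otimes\omega\in\ma[-1]$, and Serre duality gives
\begin{equation}\label{pd}
\Ext^i(E,A)=0\qquad\text{for } A\in\ma^{\leq0}\text{ and } i\geq2.
\end{equation}

A sheaf $W$ lies in $\ma^{\geq0}$, and $\mh^0_\ma(W)$ is a subsheaf of $W$. If $I$ is a subobject of $\mh^0_\ma(W)$ in $\ma$, the long exact sequence of cohomology sheaves shows that $I$ is a sheaf and that $I\to W$ is admissible.

\section{Direct sums of generic complexes}\label{sums}

The Harder--Narasimhan filtrations of the cohomology sheaves of a complex need not give a good filtration, because $\Ext^2(\mo_x,\mo_x)\neq0$. For a two-term complex the zero-dimensional factors can be avoided by dualizing one half of it.

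\begin{lemma}\label{good}
Every two-term complex has a good filtration.
\end{lemma}
\begin{proof}
First let $X$ be a sheaf without zero-dimensional subsheaves. Take the Harder--Narasimhan filtration of its torsion subsheaf, followed by that of the torsion free quotient. This is good by Lemma \ref{ext2}.

In general write $X=[A\to B]$ with $A$ and $B$ locally free. Let $M\subset B$ be the reflexive hull of the image of $A$. It is locally free, and we have a triangle
$$[A\to M]\to X\to Q,\qquad Q=B/M.$$
The sheaf $Q$ has projective dimension $\leq1$, so it has no zero-dimensional subsheaves. The map $A\to M$ is surjective outside a finite set. Hence $M^\vee\to A^\vee$ is injective, and its cokernel $G$ has projective dimension $\leq1$ and is locally free outside a finite set. So $G$ is torsion free, and $[A\to M]=G^\vee[1]$.

By the first case $Q$ and $G$ have good filtrations, and hence so does $G^\vee[1]$. They can be concatenated provided that
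$$\Ext^2(Q,G^\vee[1])=\Ext^3(Q\otimes G,\mo_S)$$
is zero. Let $G'$ be the reflexive hull of $G$. For $i\geq1$ we have $\mathcal{T}or_i(Q,G)=\mathcal{T}or_{i+1}(Q,G'/G)=0$. So $Q\otimes G$ is a sheaf, and the group vanishes.
\end{proof}

\begin{proposition}\label{smooth}
Let $X$ be a generic object with a good filtration, and let $N\geq1$. Then every infinitesimal deformation of $X^N$ carries a deformation of the direct sum filtration, and $\Def(X^N)$ is smooth.
\end{proposition}
\begin{proof}
The map $\kappa_X$ is surjective and factors through $\Ext^1_-(X,X)$. So in \eqref{pm} the group $\Ext^1_+(X,X)$ injects into $\Ext^2_-(X,X)=0$. Taking direct sums,
$$\Ext^1_+(X^N,X^N)=0,\qquad\Ext^2_-(X^N,X^N)=0.$$
By (D1) and (D2), the functor $\Def_-(X^N)$ and the map $\Def_-(X^N)\to\Def(X^N)$ are smooth. Now apply (D3).
\end{proof}

\begin{theorem}\label{cone}
Let $(E,F)$ be a generic pair, where $E$ is a vector bundle and $F$ is a two-term complex. Assume that $\Hom(E,F\otimes\omega)=0$. Then for every $N\geq 1$, every map $E^N\to F^N$ extends over every infinitesimal deformation of the pair $(E^N,F^N)$.
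\end{theorem}
\begin{proof}
Choose a countable field $k'$ with $k\subset k'\subset\CC$ over which $E$, $F$ and a basis $\phi_1,\dots,\phi_h$ of $\Hom(E,F)$ are defined. Let $\phi=\sum z_i\phi_i$, where the $z_i\in\CC$ are algebraically independent over $k'$. The cone $X$ of $\phi$ is a two-term complex. In this proof the signs $\pm$ refer to the filtration
$$F\to X\to E[1].$$
By Serre duality and the hypothesis,
\begin{equation}\label{plus}
\Ext^1_+(X,X)=\Ext^2(F,E)=0.
\end{equation}

We claim that $X$ is generic. The sequence \eqref{twostep} becomes
$$\Hom(E,F)\to\Ext^1_-(X,X)\xrightarrow{\ \rho\ }\Ext^1(F,F)\oplus\Ext^1(E,E).$$
Consider the map $\Der_k(\CC)\to\Ext^1_-(X,X)$. Its composite with $\rho$ is surjective, because $(E,F)$ is generic. A $k'$-derivation of $\CC$ extending $\partial/\partial z_i$ deforms $E$ and $F$ trivially and deforms $\phi$ to $\phi+\epsilon\phi_i$. So the image also contains the kernel of $\rho$, and the map is surjective. By \eqref{pm} and \eqref{plus}, $\kappa_X$ is surjective, as claimed.

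By Lemma \ref{good} and Proposition \ref{smooth}, $\Def(X^N)$ is smooth. By \eqref{plus} and (D2) the map $\Def_-(X^N)\to\Def(X^N)$ is smooth, so $\Def_-(X^N)$ is smooth. The tangent map of
$$\Def_-(X^N)\to\Def(F^N)\times\Def(E^N)$$
is a sum of $N^2$ copies of $\rho$, so it is surjective. By (D2) and (D3) this map of functors is surjective. In other words, $\phi^{\oplus N}$ extends over every infinitesimal deformation of $(E^N,F^N)$.

Fix such a deformation. We may change the identification of its central fiber with $E^N$ by any $g\in GL_N(\CC)$, so $\phi\otimes g$ extends as well. As $g$ and the $z_i$ vary, these maps span $\Hom(E^N,F^N)$.
\end{proof}

\section{Saturation}\label{sat}

The hypothesis $\Hom(E,F\otimes\omega)=0$ in Theorem \ref{cone} is removed by the next theorem. Its proof is postponed to Section \ref{last}.

\begin{theorem}\label{structure}
Let $(V,W)$ be a generic pair, where $V$ is a simple, slope semistable vector bundle and $W$ is a sheaf without zero-dimensional subsheaves. There is an admissible map $I\to W$, with cone $C$, such that
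\begin{enumerate}
\item $H^i(V\otimes I)=0$ for $i>0$.
\item $H^i(V\otimes C)=0$ for $i\leq0$.
\item $I$ and $C$ are two-term complexes, and $\Ext^2(C,I)=0$.
\end{enumerate}
In particular $H^0(V\otimes W)=H^0(V\otimes I)$, and this space has dimension $\chi(V\otimes I)$.
\end{theorem}

\begin{proposition}\label{family}
Let $(V,W)$ be as in Theorem \ref{structure}. Let $(V_t,W_t)$ be a flat family of pairs of sheaves over a variety, with $(V_0,W_0)=(V^m,W^n)$. Then $h^0(V_t\otimes W_t)=mn\,h^0(V\otimes W)$ for $t$ near $0$.
\end{proposition}
\begin{proof}
By (3) and Lemma \ref{good}, concatenation gives a good filtration of $W$ having $I$ as one of its steps. Restrict the family to an infinitesimal neighborhood of $0$, and call the restriction $(\widetilde V,\widetilde W)$. By Proposition \ref{smooth} the map $I^n\to W^n$ deforms to a map $\widetilde I\to\widetilde W$.

Every section of $V^m\otimes W^n$ comes from a section of $V^m\otimes I^n$. The latter lifts to $\widetilde V\otimes\widetilde I$, because $H^1(V\otimes I)=0$. So the former lifts to $\widetilde V\otimes\widetilde W$, and Lemma \ref{constant} applies.
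\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A stable bundle is simple and slope semistable. By Section \ref{generic}, Theorem \ref{structure} applies to a very general $(V,W)$. Together with \eqref{easy} it gives (1). For (2), apply Proposition \ref{family} to a smooth chart of $m\mv\times n\mw$ through $(V^m,W^n)$.

If $W$ is locally free, Theorem \ref{structure} also applies to $(V^\vee,W^\vee\otimes\omega)$. Proposition \ref{family} for the dual family and Serre duality give the statement for $h^2$. The statement for $h^1$ follows, since the Euler characteristic is bilinear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
On $\PP^2$ the semistable sheaves with a given character of positive rank form an irreducible stack. In rank $\geq2$ its general member is either a stable vector bundle or a direct sum of copies of one exceptional bundle \cite{DLP}, \cite{LP}. So the first statement is Theorem \ref{main}(2) and (3).

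For the last statement, the bundle $V$ of Theorem \ref{huiz} is a general member of $l\mv$, for some $l\geq1$ and some $\mv$ as in Theorem \ref{main}. Let $\mw$ consist of the ideal sheaves of colength $n$. Theorem \ref{huiz} says that $h^0(m\mv,\mw)=0$ for some $m$. By Theorem \ref{main}(2) this holds for all $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interp}]
Vanishing on $Z$ imposes at most $n\rk V'$ conditions on $H^0(V')\subset H^0(V)$. This gives the inequality $\geq$.

Let $\mw$ consist of the ideal sheaves of colength $n$, and let $U$ be a very general member of $2\mw$. For $Z'\neq Z$ we have $\chi(\mi_{Z'},\mi_Z)=1-2n<0$, and a nonsplit extension of $\mi_{Z'}$ by $\mi_Z$ is a simple member of $2\mw$. So $U$ is simple.

It is also locally free. To see this, consider the members of $2\mw$ of colength $l>0$ in their reflexive hull. The hulls are slope semistable, so they are unobstructed and form a stack of dimension $\dim(2\mw)-4l$. The quotients of length $l$ of a rank two bundle depend on $3l$ parameters \cite[Theorem 6.A.1]{HL}. So these members have codimension at least $l$.

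We can therefore apply Theorem \ref{structure} to the pair $(U,V)$. It gives a map $I\to V$, admissible for $U$, and with Theorem \ref{main}(2) we get
$$2h^0(V\otimes\mi_Z)=h^0(U\otimes V)=\chi(U\otimes I)=2\big(\chi(I)-n\rk I\big).$$
Let $V'\subset V$ be the image of $I$. Since $\mu(U)=0$, the map $I\to V'$ is admissible for $\mo_S$. So $\chi(I)\leq h^0(V')$ by \eqref{easy}. Also $\rk I\geq\rk V'$, and the inequality $\leq$ follows.
\end{proof}

\section{Examples}\label{examples}

In this section $S=\PP^2$.

\begin{example}
Let $r\geq2$, let $(\sqrt5-1)/2<a/r\leq1$, and let $n=r(r+1)/2+a$. Consider a general bundle with a resolution
$$0\to\mo(r-2)^{ma}\to\mo(r-1)^{m(r+a)}\to V_m\to0.$$
It is a general semistable bundle of its character, and $h^0(V_m)=n\rk V_m$. Huizenga \cite{H1} proved that for $m$ large no nonzero section of $V_m$ vanishes at $n$ general points. By Theorem \ref{main}(2) this is already true for $m=1$.
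\end{example}

\begin{example}
The maximum in Theorem \ref{main}(1) can exceed both $0$ and $\chi(V\otimes W)$. Take $(\rk,c_1,\chi)=(5,5,1)$ for $V$ and $(5,1,3)$ for $W$. The discriminants are $14/5$ and $18/25$, and stable bundles with these invariants exist by \cite{DLP}. Riemann--Roch gives $\chi(V\otimes W)=0$. A nonzero section $\mo\to W$ is an admissible map, and $\chi(V\otimes\mo)=1$. So $H^0$ and $H^1$ of $V\otimes W$ are both nonzero.
\end{example}

\begin{example}
Stability cannot replace genericity. Let $V=\Sym^2(T_{\PP^2}(-1))$, a globally generated, slope stable bundle of rank $3$ and slope $1$. We have $H^0(V)=\Sym^2\CC^3$, and the sections vanishing at a point $[p]$ form the subspace $p\cdot\CC^3$. So the section $pq$ vanishes at the two general points $[p]$ and $[q]$.

On the other hand $h^0(V')\leq2\rk V'$ for all $V'\subset V$. In rank one, $V'$ has degree $\leq0$. In rank two, $h^0(V')\geq5$ would force $p\cdot\CC^3\subset H^0(V')$ for general $p$, and then $H^0(V')=H^0(V)$, which is impossible. So the formula of Corollary \ref{interp} fails for this $V$ and $n=2$.
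\end{example}

\begin{example}
Local freeness is needed in Theorem \ref{main}(3). For $V=\mo$ and $W=\mi_x(-3)$ we have $h^1=h^2=1$. A general member of $2\mw$ is a slope stable rank two bundle of slope $-3$, and it has $h^1=h^2=0$.
\end{example}

\section{Proof of Theorem \ref{structure}}\label{last}

We keep the notation of the theorem, put $E=V^\vee$, and use the category $\ma$ of Section \ref{tilt}. The object $I$ will be the largest subobject of $\mh^0_\ma(W)$ in the class
$$\mt=\{J\in\ma\mid\Ext^1(E,J\otimes\omega^{-j})=0\text{ for all }j\geq0\}.$$

\begin{lemma}\label{torsion}
The class $\mt$ contains the sheaves $\mo_x$ and is closed under extensions and quotients in $\ma$. If $J\in\mt$ and $l\geq0$, then $\mh^0_\ma(J\otimes\omega^{-l})\in\mt$.
\end{lemma}
\begin{proof}
The statements about $\mo_x$ and extensions are clear. Suppose that $A\to J\otimes\omega^{-l}\to J'$ is a triangle with $J\in\mt$, $A\in\ma^{\leq0}$, $J'\in\ma$ and $l\geq0$. By \eqref{pd}, $\Ext^2(E,A\otimes\omega^{-j})=0$ for $j\geq0$, and so $J'\in\mt$. Since $J\otimes\omega^{-l}\in\ma^{\leq0}$, this covers both remaining statements.
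\end{proof}

To check membership in $\mt$ we restrict to the anticanonical curve.

\begin{lemma}\label{restrict}
The bundle $E|_D$ is semistable.
\end{lemma}
\begin{proof}
Otherwise there is an exact sequence of bundles $0\to A\to E|_D\to B\to0$ in which $A$ has larger slope than $B$. Since $D$ has genus one, there is a nonzero map $B\to A$. It gives a nonzero nilpotent endomorphism $u$ of $E|_D$.

Let $\xi\in\Ext^1(E,E)$. Since $E$ is generic, $\xi|_D$ is in the image of $\kappa_{E|_D}$. So $\xi|_D$ preserves the filtration, that is, it maps to zero in $\Ext^1_D(A,B)$. Hence the trace of $u\circ\xi|_D$ in $H^1(\mo_D)$ is zero.

The Serre dual of the restriction map $\xi\mapsto\xi|_D$ is the connecting map
$$\Hom_D(E|_D,E|_D)\to\Ext^1(E,E\otimes\omega)$$
of the sequence $0\to E\otimes\omega\to E\to E|_D\to0$. We have just shown that it kills $u$. So $u$ lifts to an endomorphism of $E$. This is impossible, because $E$ is simple.
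\end{proof}

The following lemma is where Theorem \ref{cone} is used.

\begin{lemma}\label{wong}
Let $F\in\ma^{\geq0}$ be a two-term complex such that $(E,F)$ is generic. Suppose that $\Hom(E,F)\neq0$ and $\Hom(E,F\otimes\omega)=0$. Then $\Hom(J,F)\neq0$ for some $J\in\mt$.
\end{lemma}
\begin{proof}
Call a bundle $P$ a \emph{tower} of length $N$ if it has a filtration by subbundles with $N$ factors, all isomorphic to $E$. Towers lie in $\ma$. The Rees construction gives a family of bundles over $\mathbb{A}^1$ with fiber $E^N$ at $0$ and fiber $P$ elsewhere. Pair it with the constant family $F^N$. By Theorem \ref{cone}, all maps $E^N\to F^N$ extend to every infinitesimal neighborhood of $0$. Also $\Ext^i(E,F)=0$ for $i<0$, because $F\in\ma^{\geq0}$. Lemma \ref{constant} now gives
\begin{equation}\label{additive}
\dim\Hom(P,F)=N\dim\Hom(E,F).
\end{equation}

Put $F_0=\mh^0_\ma(F)$, so that $\Hom(A,F)=\Hom(A,F_0)$ for $A\in\ma$. Consider the images in $\ma$ of all maps from towers to $F_0$. Direct sums of towers are towers and $\ma$ is noetherian. So one of these images, say $J$, contains all the others. We have $J\neq0$, and it remains to show that $J\in\mt$. Fix a tower $P$ and a surjection $g:P\to J$ in $\ma$.

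Let $\xi\in\Ext^1(E,J)$. By \eqref{pd}, applied to the kernel of $g$, we can write $\xi=g_*\xi'$ with $\xi'\in\Ext^1(E,P)$. The class $\xi'$ defines a tower
$$0\to P\to P'\to E\to0.$$
By \eqref{additive} for $P$ and $P'$, the restriction $\Hom(P',F_0)\to\Hom(P,F_0)$ is surjective. So $g$ extends to a map $P'\to F_0$, whose image lies in $J$ by the choice of $J$. This means that $g_*\xi'=0$. Hence $\Ext^1(E,J)=0$.

For $j\geq1$ we have an exact sequence
$$\Ext^1(E,J\otimes\omega^{-j+1})\to\Ext^1(E,J\otimes\omega^{-j})\to H^1\big(D,(V\otimes J\otimes\omega^{-j})|_D\big).$$
The kernel of $g$ is a complex in degrees $\leq0$, and so is its restriction to the curve $D$. Such a complex on $D$ has no $H^2$. So the last group is a quotient of $H^1(D,(V\otimes P\otimes\omega^{-j})|_D)$. This is dual to $\Hom_D(P|_D,(E\otimes\omega^j)|_D)$, which is zero by Lemma \ref{restrict}, as $\omega|_D$ has negative degree. By induction on $j$ we get $J\in\mt$.
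\end{proof}

\subsection{Conclusion of the proof}
Put $W_0=\mh^0_\ma(W)$. Since $\ma$ is noetherian, Lemma \ref{torsion} shows that $W_0$ has a largest subobject $I$ lying in $\mt$, and that no object of $\mt$ has a nonzero map to $W_0/I$. The map $I\to W$ is admissible by Section \ref{tilt}. Part (1) of the theorem follows from $I\in\mt$ and \eqref{pd}.

The cone $C$ of $I\to W$ lies in $\ma^{\geq0}$, and $\mh^0_\ma(C)=W_0/I$. For $J\in\mt$ and $j\geq0$, Lemma \ref{torsion} gives
\begin{equation}\label{orth}
\Hom(J,C\otimes\omega^j)=\Hom\big(\mh^0_\ma(J\otimes\omega^{-j}),W_0/I\big)=0.
\end{equation}
Taking $J=I$ and $j=0,1$, we find
\begin{equation}\label{IC}
\Hom(I,C)=0,\qquad\Ext^2(C,I)=0.
\end{equation}
Taking $J=\mo_x$ and using $C\in\ma^{\geq0}$, we see that $C$ satisfies \eqref{twoterm}. It is the cone of a map of sheaves, so it is two-term. The sheaf $I$ has no zero-dimensional subsheaves, because neither $W$ nor $\ker(I\to W)$ has any. This proves (3).

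Next we show that $(E,C)$ is generic. Filter $W$ by the triangle $I\to W\to C$. By \eqref{pm} and \eqref{IC}, the map $\Ext^1_-(W,W)\to\Ext^1(W,W)$ is injective. As $(E,W)$ is generic, it follows that
$$\Der_k(\CC)\to\Ext^1(E,E)\oplus\Ext^1_-(W,W)$$
is surjective. By \eqref{twostep} and \eqref{IC}, the group $\Ext^1_-(W,W)$ maps onto $\Ext^1(C,C)$. So $(E,C)$ is generic.

It remains to prove (2). For $i<0$ it holds because $E\in\ma$ and $C\in\ma^{\geq0}$. Suppose that $\Hom(E,C)\neq0$. For $j\gg0$, a given vector bundle tensored with $\omega^j$ has neither $H^0$ nor $H^1$. Since $C$ is two-term, $\Hom(E,C\otimes\omega^j)=0$ for $j\gg0$. Let $j\geq0$ be the largest integer for which this group is nonzero. Then $F=C\otimes\omega^j$ satisfies the hypotheses of Lemma \ref{wong}. So some $J\in\mt$ has a nonzero map to $C\otimes\omega^j$, which contradicts \eqref{orth}. Theorem \ref{structure} is proved.\qed

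\end{document}
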